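# A short proof of the square-contact theorem for partial 2-trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Lozzo, Devanny, Eppstein and Johnson proved that a partial 2-tree has a proper contact representation by axis-parallel squares if and only if it has no $K_{1,1,3}$ subgraph, and if and only if it has a plane embedding without separating triangles. We give a short, self-contained proof. It adds one square at a time and never moves or resizes a square once it is drawn. The construction also gives integer coordinates with $O(n)$ bits.

## 1. Introduction

Graphs are finite and simple. Squares are closed, axis-parallel and of positive size. A *proper square-contact representation* of a graph $G$, or simply a *representation*, assigns a square $S_v$ to each vertex $v$ so that, for $u\ne v$, the set $S_u\cap S_v$ is a segment of positive length if $uv\in E(G)$ and is empty otherwise. In particular, the squares have disjoint interiors.

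A *2-tree* is a graph built from one edge by repeatedly adding a new vertex joined to both ends of an existing edge. A *partial 2-tree* is a subgraph of a 2-tree. A graph is *$K_{1,1,3}$-free* if it has no subgraph isomorphic to $K_{1,1,3}$. Equivalently, any two adjacent vertices have at most two common neighbours. A triangle in a plane graph is *separating* if there are vertices both inside and outside it.

**Theorem** (Da Lozzo, Devanny, Eppstein and Johnson [1, Theorem 1]). *For a partial 2-tree $G$, the following are equivalent.*

- (i) *$G$ is $K_{1,1,3}$-free.*
- (ii) *$G$ has a plane embedding without separating triangles.*
- (iii) *$G$ has a proper square-contact representation.*

**Previous work.** The substance of the theorem is (i)⇒(iii), and the only earlier proof I know of is the original one. It reduces to 2-connected graphs and then works upwards through an SPQ-tree. It distinguishes three types of series node and four types of parallel node, with three kinds of drawing for the former and seven for the latter. Five mutually recursive lemmas combine these drawings by rotating, reflecting and rescaling their parts. The paper [1] also contains separate results on simply-nested graphs, which are not treated here. Nathenson [2] later constructed representations for a different, recursively defined class of quadrangulations.

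**What is new.** We prove the whole theorem, with (i)⇒(iii) obtained from one ordering of the vertices and one induction. The proof needs no connectivity reduction, no SPQ-tree and no merging of drawings, and it uses no result from [1] or [2]. It also gives a bound on the coordinates (Section 4), which [1] does not state.

The idea is as follows. Each new vertex first receives a square touching both of its parents in the 2-tree. If a contact is unwanted, we shrink this square slightly before drawing it. This opens a long thin gap, with room for all the later vertices attached to the missing edge. Vertices attached to an edge that is present go into a corner at one end of its contact segment. The segment has two ends, which matches the two common neighbours allowed by (i).

Corners and gaps already appear in the "rectangular" and "pipe" drawings of [1], and [2] also prepares gaps of suitable shape for later insertions. The simplification here is that we only ever need to find room for a single square, rather than for the drawing of a subgraph.

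We use the following fact twice.

**Fact.** *In a representation, the midpoint of a contact segment $S_u\cap S_v$ lies in no third square.*

Indeed, the midpoint is interior to $S_u\cup S_v$, so a third square containing it would overlap the interior of $S_u$ or $S_v$.

## 2. Proof of (i)⇒(iii)

### The order of the vertices

Let $G$ be a $K_{1,1,3}$-free subgraph of a 2-tree $H$. We may assume that $V(G)=V(H)$ and that the initial edge $ab$ of $H$ belongs to $G$. To arrange this, suppose $H$ starts from the edge $xy$. Start instead from an edge $ab$ on two new vertices, attach $x$ to $ab$, attach $y$ to $bx$, and continue as before. Add to $G$ all the missing vertices and the edge $ab$. This creates no triangle in $G$, and the extra squares can be erased at the end.

Each vertex $w\ne a,b$ has two *parents*, the ends of the edge of $H$ to which it was attached. From now on, **adjacent** and **neighbour** always refer to $G$. Call $w$ *full* if it is adjacent to both its parents.

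Give $a$ and $b$ depth $0$. Give every other vertex depth one more than the larger depth of its parents. Order the vertices by increasing depth, putting **the full vertices last within each depth**. Parents precede their children, so for $w\neq a,b$ the earlier vertices joined to $w$ in $H$ are exactly its parents.

**Lemma.** *If the parents $u,v$ of $w$ are adjacent, then at most one common neighbour of $u$ and $v$ precedes $w$.*

*Proof.* If $w$ is full, it is itself one of the at most two common neighbours. So suppose that $w$ is not full. Say $u$ precedes $v$, and let $x$ be a common neighbour preceding $w$. If $x$ came after $v$, its parents would be $u$ and $v$. It would then be a full vertex of the same depth as $w$, and would come after $w$. Hence $x$ precedes $v$. Thus $u$ and $x$ are the two parents of $v$, which determines $x$. ∎

### The invariant

We draw the squares in this order. Let $w$ be an undrawn vertex whose parents $u,v$ are both drawn. A *slot* for $w$ is a square $Q$ such that $Q\cap S_u$ and $Q\cap S_v$ are two different whole sides of $Q$, and $Q$ meets no other drawn square. We call such a vertex $w$ *waiting* if $u$ and $v$ are not adjacent.

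We maintain three conditions.

- **(A)** The drawn squares represent the subgraph of $G$ induced by the drawn vertices.
- **(B)** A point that is a corner of two drawn squares lies in a third drawn square.
- **(C)** A slot is reserved for every waiting vertex. The reserved slots are pairwise disjoint and contain no corner of a drawn square.

Start with $S_a=[0,2]^2$ and $S_b=[2,4]\times[1,3]$. These squares share no corner and no vertex is waiting, so the conditions hold.

Let $w$ be the next vertex, with parents $u$ and $v$.

### Step 1: find a slot $Q$ for $w$

If $u$ and $v$ are not adjacent, let $Q$ be the slot reserved for $w$.

Suppose they are adjacent. By (A) and the Lemma, at most one other drawn square meets the segment $S_u\cap S_v$. By convexity and the Fact, that square cannot contain both endpoints. So some endpoint $p$ lies in no third drawn square. Nor does $p$ lie in a reserved slot, because the only two drawn squares meeting such a slot belong to non-adjacent vertices.

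As an endpoint of the contact segment, $p$ is a corner of at least one of $S_u$ and $S_v$. By (B), it is a corner of exactly one. Near $p$, therefore, one of these squares fills a half-plane, the other fills a quadrant, and the remaining quadrant is empty. Let $Q$ be a square in this quadrant with a corner at $p$. Take it small enough to avoid all other drawn squares, all reserved slots, and all corners of drawn squares other than $p$. Then $Q$ is a slot for $w$.

In both cases, $Q$ is disjoint from the slots reserved for other vertices, and:

> $(*)$ Any corner of a previously drawn square that lies in $Q$ is a corner of $Q$ and belongs to $S_u\cap S_v$.

### Step 2: draw $S_w$ and reserve new slots

Everything in this step is placed inside $Q$, so the slots reserved for other vertices remain valid. A vertex that starts waiting when $w$ is drawn has parents $w$ and $z$, where $z\in\{u,v\}$ is not adjacent to $w$. Let $k$ be the number of such vertices.

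**If $w$ is full,** put $S_w=Q$. Then (A) holds because $Q$ is a slot, (B) holds by $(*)$, and (C) holds because $k=0$.

**If $w$ is not full,** choose coordinates in which $Q=[0,3k+3]^2$, and take the concentric square $[1,3k+2]^2$. If $w$ is adjacent to one parent, slide this square one unit towards the side of $Q$ shared with that parent. Let $S_w$ be the resulting square.

```
        |. . . . . . . . . . .
        +---------------+    .
        |               |    .
   S_u  |      S_w      |    .  Q
        |               |    .
        +--+--+---+--+--+    .
        |  |##|   |##|       .
        p--+--+---+--+-------+------
        |          S_v
```

*Schematic figure. Here $u$ and $v$ are adjacent, and $w$ is adjacent to $u$ but not to $v$. The new slots are marked ##.*

The square $S_w$ has a whole side on the square of its adjacent parent, if there is one, and it meets no other drawn square. This gives (A). It contains no corner of $Q$, so by $(*)$ it contains no corner of an earlier square. This gives (B).

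For (C), let $z$ be a parent not adjacent to $w$. Rotate the picture about the centre of $Q$ so that $Q\cap S_z$ is the bottom side of $Q$. Then
$$S_w=[s,\,s+3k+1]\times[h,\,h+3k+1]\qquad\text{with } s\in\{0,1,2\},\ h\in\{1,2\}.$$
The gap $R_z=(s,\,s+3k+1)\times[0,h]$ between $S_z$ and $S_w$ contains the $k$ pairwise disjoint squares
$$[s+3j-2,\ s+3j-2+h]\times[0,h],\qquad j=1,\dots,k.$$
Each has its bottom side on $S_z$ and its top side on $S_w$. The gap avoids the other three sides of $Q$, so it meets no other drawn square. It contains no corner of $S_w$ or of $Q$, so by $(*)$ it contains no corner of any drawn square. We can therefore reserve a different one of these squares for each vertex with parents $w$ and $z$.

If $w$ is adjacent to neither parent, do this for both $z=u$ and $z=v$. The gaps $R_u$ and $R_v$ are disjoint, since they extend perpendicularly outwards from the relative interiors of different sides of $S_w$. Thus (C) holds.

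This completes the induction. When all vertices are drawn, (A) gives a representation of $G$. ∎

## 3. The other two implications

These are the easy implications, noted in [1]. We include proofs for completeness.

**(iii)⇒(ii).** Place each vertex at the centre of its square. Draw each edge $uv$ as two segments, joining the two centres to the midpoint of $S_u\cap S_v$. By the Fact, this is a plane embedding.

Let $uvw$ be a triangle. On each axis, the projections of $S_u,S_v,S_w$ are pairwise intersecting intervals, so they share a point. Hence the three squares share a point $o$. Their union $U$ is star-shaped about $o$ and contains the drawn triangle. Every other vertex is placed at a point $q\notin U$, and the ray from $q$ pointing away from $o$ misses $U$. So $q$ lies outside the triangle, and the triangle is not separating.

**(ii)⇒(i).** Suppose adjacent vertices $u,v$ have three common neighbours. Given any plane embedding, name these $x,y,z$ so that the edges $uv,ux,uy,uz$ occur in this cyclic order around $u$. The edges $ux$ and $uz$ leave $u$ on opposite sides of the triangle $uvy$, so this triangle separates $x$ from $z$. ∎

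## 4. A bound on the coordinates

**Corollary.** *Every $K_{1,1,3}$-free partial 2-tree with $n\ge 3$ vertices has a representation whose corners are integer points of $[0,\,4\cdot 12^n]^2$.*

*Proof.* We use the standard fact that a partial 2-tree with at least three vertices is a spanning subgraph of a 2-tree (see [3, Section 7.3]). The construction then inserts exactly $n$ vertices after $a$ and $b$. It stays inside $[0,4]^2$, because each square $Q$ newly created in Step 1 has two perpendicular sides on drawn squares, and Step 2 works inside $Q$.

Suppose that, before an insertion, all drawn squares and reserved slots have their corners in the grid $\delta\mathbb Z^2$. Initially $\delta=1$. If Step 1 creates a new square $Q$, then side length $\delta/2$ is small enough. Indeed, $p$ is a grid point, and everything that $Q$ must avoid is at $\ell_\infty$-distance at least $\delta$ from $p$. After Step 2, all corners therefore lie in the grid of mesh $\delta/(6k+6)$.

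We have $6k+6\le 6\cdot2^k$. Each vertex starts waiting at most once, so the values of $k$ sum to at most $n$. The final mesh is thus $1/D$ for an integer $D\le 6^n2^n=12^n$. Scale the representation by $D$. ∎
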